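\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\bX}{\overline{X}}
\newcommand{\bd}{\bar d}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title{Simplicial volume and the Tits boundary of nonpositively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C23; Secondary 57R19, 20F65}

\begin{abstract}
We give a condition on the Tits boundary which forces a closed locally CAT(0) manifold to have positive simplicial volume. It holds if there is a closed immersed totally geodesic hypersurface to which, on at least one side, no flat half-plane is attached. This strengthens a theorem of Connell, Ruan and Wang on isolated hypersurfaces. It also holds, with no hypersurface at all, if the metric is Riemannian and some point of the universal cover lies in no flat quadrant. Hence the universal cover of a closed analytic manifold with nonpositive curvature and zero simplicial volume is a union of flat planes. We also obtain positivity for the Davis manifold of any flag PL sphere with a vertex in no square.
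\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
The \emph{simplicial volume} $\|M\|$ of a closed, connected, oriented manifold is the infimum of the $\ell^1$-norms of its real fundamental cycles \cite{Gromov}. Under nonpositive curvature it is positive for negatively curved manifolds \cite{Gromov} and for locally symmetric spaces of noncompact type \cite{LS,Bucher}, and it vanishes for tori and graph manifolds. The problem is to decide how much flatness positivity can tolerate.

Connell, Ruan and Wang \cite[Theorem 1.1]{CRW} proved that a closed Riemannian manifold of nonpositive curvature has positive simplicial volume if it contains an \emph{isolated} closed totally geodesic hypersurface. Here isolated means that the hypersurface is embedded, and that each of its lifts contains every geodesic line at bounded distance from it. We prove a criterion which contains this theorem and needs neither a hypersurface nor a smooth metric.

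Throughout, $M$ is a closed, connected, oriented topological manifold of dimension $n\geq 2$ with a locally CAT(0) metric. We write $X$ for its universal cover and $\Gamma$ for its fundamental group, and $b_\xi$ for the Busemann function of $\xi\in\del X$.

\begin{definition}
A finite set $\Xi\subset\del X$ is \emph{stable} if some combination $\sum_{\xi\in\Xi}a_\xi b_\xi$ with $a_\xi\geq0$ tends to $+\infty$ at infinity. It is \emph{wide} if it is stable or contains two points at Tits distance greater than $\pi$. Otherwise it is \emph{narrow}.
\end{definition}

A continuous map $\phi:\del X\to\RR^n\setminus\{0\}$ has a degree (see Section \ref{sec:setting}). In the Riemannian case it is the degree of the map of spheres $\phi/|\phi|$.

\begin{theorem}\label{thm:main}
Suppose that there is a continuous map $\phi:\del X\to\RR^n\setminus\{0\}$ of nonzero degree such that $0\notin\conv\phi(\Xi)$ for every narrow set $\Xi$. Then $\|M\|>0$.
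\end{theorem}

The next two theorems are obtained by constructing such a map.

\begin{theorem}\label{thm:wall}
Let $F\subset X$ be a closed convex subset which is a locally flat $(n-1)$-submanifold without boundary, and whose stabilizer in $\Gamma$ acts cocompactly on it. Let $X^+$ be one of the two components of $X\setminus F$. If no flat half-plane has its boundary in $F$ and its interior in $X^+$, then $\|M\|>0$.
\end{theorem}

\begin{rmk}
A lift of an isolated hypersurface satisfies this hypothesis, so the theorem of \cite{CRW} follows. In Theorem \ref{thm:wall} the image of $F$ in $M$ may intersect itself, flat strips of bounded width may be attached to $F$, the other side of $F$ is unrestricted, and the metric may be singular. The gluing tori of a nonpositively curved graph manifold show that the condition on half-planes cannot be omitted.
\end{rmk}

A \emph{flat quadrant} is an isometrically embedded copy of $[0,\infty)^2$.

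\begin{theorem}\label{thm:quadrant}
Suppose that the metric on $M$ is Riemannian. If some point of $X$ lies in no flat quadrant, then $\|M\|>0$.
\end{theorem}

\subsection{Connections with hyperbolicity and rank conditions}
Connell and Wang \cite{CW} proved that $\|M\|>0$ if there is a point from which no geodesic ray carries a nonzero perpendicular parallel Jacobi field. Such a point lies in no flat quadrant, so Theorem \ref{thm:quadrant} contains their result. It allows the curvature to vanish identically near the point, and it allows flat strips through the point.

If $\Gamma$ is hyperbolic, distinct boundary points are at infinite Tits distance and any $\phi$ of nonzero degree will do. This recovers, for our manifolds, the positivity due to Mineyev \cite{Mineyev}. His theorem has a version for relatively hyperbolic groups \cite{Franceschini}, but Theorem \ref{thm:main} uses no peripheral structure. Recent positivity results obtained by other methods include \cite{KW} in dimension four and \cite{Tamburelli} for convex projective manifolds.

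\subsection{Connections with analytic manifolds and Gromov's conjecture}
Gromov conjectured that nonpositive sectional curvature and negative Ricci curvature imply $\|M\|>0$; see \cite{CW}. It is further expected in \cite[Section 1.3]{CRW} that every closed analytic manifold of nonpositive curvature and rank one has $\|M\|>0$. Kim and Wan \cite{KW} settled both questions in dimension four using the Gauss--Bonnet theorem. In every dimension we have the following.

\begin{corollary}\label{cor:analytic}
Suppose that the metric on $M$ is Riemannian and real analytic.
\begin{enumerate}
\item If $\|M\|=0$, then every point of $X$ lies in a flat plane.
\item Suppose that $M$ has rank one and that $X$ contains a complete totally geodesic hypersurface $F$ which is not the union of the flat planes contained in it. Then $\|M\|>0$.
\end{enumerate}
\end{corollary}

Part (2) has no isolation hypothesis. For example, it applies whenever $F$ has negative curvature at one point. In a closed analytic $4$-manifold of rank one, the flats of $X$ lie in countably many proper submanifolds \cite{Schroeder}, so part (1) also gives a new proof of positivity for these manifolds.

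We do not prove either conjecture in full. Theorem \ref{thm:quadrant} reduces Gromov's conjecture to manifolds for which $X$ is a union of flat quadrants. Corollary \ref{cor:analytic} reduces the analytic conjecture to the purely geometric statement that flat planes cannot cover $X$ in rank one, which we leave open. The hypothesis of Theorem \ref{thm:main} is also not necessary for positivity. If the Tits diameter is $\pi$, as for products and symmetric spaces of higher rank, then all pairs are narrow by Lemma \ref{lem:wide}. So $\phi/|\phi|$ cannot take antipodal values, and it has degree zero.

\subsection{Comments on Davis manifolds}
A flag PL triangulation $L$ of $S^{n-1}$ determines a closed oriented locally CAT(0) cubical manifold $M(L)$, covered by the Davis complex of the right-angled Coxeter group of $L$ \cite{Davis}. Milizia \cite{Milizia} studied when $\|M(L)\|>0$, and Lai and Wan \cite{LW} gave a criterion for $n=4$. A \emph{square} in $L$ is an induced $4$-cycle.

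\begin{corollary}\label{cor:davis}
If some vertex of $L$ lies in no square, then $\|M(L)\|>0$.
\end{corollary}

There is no restriction on the dimension, or on the squares which avoid that vertex.

\subsection{Outline of the proof and plan of the paper}
We construct a bounded cocycle directly, without straightening or cutting simplices. Extend $\phi$ to a map $\Phi$ on $\bX=X\cup\del X$. Given $p_0,\dots,p_n\in X$ and $\gamma\in\Gamma$, integrate a bump form at $0\in\RR^n$ over the affine simplex with vertices $\Phi(\gamma^{-1}p_i)$, and sum over $\gamma$. This represents $\deg\phi$ times the fundamental cohomology class. The terms of the sum are of two kinds.
\begin{enumerate}
\item[(A)] The tuple $(\gamma^{-1}p_i)$ has an entry in a fixed bounded set, or is close to a stable set. Only boundedly many $\gamma$ are of this kind.
\item[(B)] The tuple forms two clusters, near points at Tits distance greater than $\pi$. There may be many such $\gamma$, but they line up along an edge $[p_a,p_b]$. We build a pseudometric in which two vertices of one cluster approach each other exponentially fast along this line-up. After $\Phi$ is made Lipschitz for it, these terms are dominated by a geometric series.
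\end{enumerate}

Several ideas come from earlier work. Concentrating the volume class near one orbit is the idea of \cite{CW}. Gaining a definite factor at each bottleneck along an edge is the principle behind the bicombings of \cite{Mineyev,CRW}; our pseudometric, modelled on the visual metric of a hyperbolic space, replaces them. Stability of weighted configurations at infinity is taken from Kapovich, Leeb and Millson \cite{KLM}. Step 1 in the proof of Theorem \ref{thm:wall} is a one-sided version of \cite[Lemma 3.8]{CRW}, and the one-sided half-plane condition appears for flats in $3$-manifolds in \cite{Ji}.

Section \ref{sec:setting} fixes notation. Sections \ref{sec:stable} and \ref{sec:gates} treat (A) and (B). Theorem \ref{thm:main} is proved in Section \ref{sec:cocycle}, and the other results in Section \ref{sec:proofs}.

\section{Setting and basic notations}\label{sec:setting}

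Fix $o\in X$, and let $c_\xi$ be the unit speed ray from $o$ to $\xi\in\del X$. The space $\bX$ is compact and metrizable in the cone topology, and we fix a compatible metric $\bd$. Put $b_p=d(p,\cdot)-d(p,o)$ for $p\in X$, and normalize $b_\xi(o)=0$. Then $p\mapsto b_p$ is continuous on $\bX$ for uniform convergence on compact sets \cite[II.8.13]{BH}. The group $\Gamma$ acts freely, and the number of points of $\Gamma o$ in a ball is bounded in terms of its radius. We often use convexity of the metric in this form: if $d(p,p')\leq E$ and $d(q,q')\leq E$, then $[p,q]$ and $[p',q']$ are within Hausdorff distance $E$.

Let $\angle$ be the angular metric on $\del X$ and let $d_T$ be the associated length metric, the Tits metric. We use the following facts; see \cite[II.9]{BH} and \cite[Theorem II.4.11, Lemma III.3.1]{Ballmann}.
\begin{enumerate}
\item[(T1)] We have $\angle=\min\{d_T,\pi\}$, and $d(c_\xi(t),c_\eta(t))/t\to2\sin(\angle(\xi,\eta)/2)$ as $t\to\infty$. The function $d_T$ is lower semicontinuous in the cone topology.
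\item[(T2)] The endpoints of a line which bounds no flat half-plane are at Tits distance greater than $\pi$. If $d_T(\xi,\eta)>\pi$, there are neighborhoods $U$ of $\xi$ and $V$ of $\eta$ in $\bX$ such that all segments from $U\cap X$ to $V\cap X$ pass within a uniform distance of $o$.
\item[(T3)] We have $\angle_x(\xi,\eta)\leq\angle(\xi,\eta)=\lim_{t\to\infty}\angle_{c_\xi(t)}(\xi,\eta)$ for all $x\in X$. If $\angle_x(\xi,\eta)=\angle(\xi,\eta)<\pi$, the rays from $x$ to $\xi$ and $\eta$ bound a flat sector.
\end{enumerate}

For a convex Lipschitz function $f$ on $X$, its \emph{slope} at $\zeta\in\del X$ is
\[
s_f(\zeta)=\lim_{t\to\infty}\frac{f(c_\zeta(t))-f(o)}{t}=\sup_{t>0}\frac{f(c_\zeta(t))-f(o)}{t}.
\]
It does not depend on $o$, and it is lower semicontinuous in $\zeta$. An unbounded closed convex set contains a ray from each of its points. Hence $f$ tends to $+\infty$ at infinity if and only if $s_f>0$ everywhere. By (T3) and the first variation formula (see also \cite[Section 3]{KLM}),
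\begin{equation}\label{eq:slope}
s_{b_\xi}(\zeta)=-\cos\angle(\xi,\zeta).
\end{equation}

A continuous map $\phi:\del X\to\RR^n\setminus\{0\}$ extends to a continuous map $\Phi:\bX\to\RR^n$, and $\Phi^{-1}(0)$ is a compact subset of $X$. Thus $\Phi$ sends the fundamental class in $H_n(X,X\setminus\Phi^{-1}(0))$ to a multiple of the generator of $H_n(\RR^n,\RR^n\setminus\{0\})$. This multiple is $\deg\phi$. It depends only on the homotopy class of $\phi$.

\section{Stable configurations at infinity}\label{sec:stable}

\begin{lemma}\label{lem:perturb}
Let $f$ and $g$ be nonnegative combinations of the functions $b_\xi$, $\xi\in\Xi$. If $s_f\geq0$ everywhere and $s_g>0$ wherever $s_f=0$, then $\Xi$ is stable.
\end{lemma}

\begin{proof}
The set $\{s_g\leq0\}$ is compact, so $s_f$ has a positive lower bound on it. Since $s_g$ is bounded, $s_f+\epsilon s_g>0$ everywhere for small $\epsilon>0$.
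\end{proof}

\begin{lemma}\label{lem:wide}
A set with at most two points is never stable. A wide set with at least three points is stable.
\end{lemma}

\begin{proof}
For $f=ab_\xi+a'b_\eta$, \eqref{eq:slope} gives $s_f(\xi)+s_f(\eta)=-(a+a')(1+\cos\angle(\xi,\eta))\leq0$. This proves the first assertion.

Now let $d_T(\xi,\eta)>\pi$. For every $\zeta\notin\{\xi,\eta\}$ we have $\angle(\zeta,\xi)+\angle(\zeta,\eta)>\pi$. Indeed, if both angles are less than $\pi$ they equal Tits distances, and otherwise one is $\pi$ and the other is positive. Hence
\begin{equation}\label{eq:cos}
-\cos\angle(\zeta,\xi)-\cos\angle(\zeta,\eta)>0.
\end{equation}
So $f=b_\xi+b_\eta$ has slope zero at $\xi$ and $\eta$, and positive slope elsewhere. Let $\zeta$ be a third point of the set, and put $g=b_\zeta+ab_\xi+a'b_\eta$. Then
\[
s_g(\xi)=-\cos\angle(\zeta,\xi)-(a-a'),\qquad s_g(\eta)=-\cos\angle(\zeta,\eta)+(a-a').
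\]
By \eqref{eq:cos} we can choose $a,a'\geq0$ so that both numbers are positive. Now apply Lemma \ref{lem:perturb}.
\end{proof}

Call an open set $O\subset\bX^{n+1}$ \emph{sparse} if the number of $\gamma\in\Gamma$ with $\gamma^{-1}\bp\in O$ is bounded independently of $\bp\in X^{n+1}$.

\begin{lemma}\label{lem:sparse}
A tuple in $\bX^{n+1}$ has a sparse neighborhood if one of its entries lies in $X$, or if its entries form a stable subset of $\del X$.
\end{lemma}

\begin{proof}
If the $i$-th entry lies in $B(o,r)$, let $O$ be the set of tuples with this property. Then $\gamma^{-1}\bp\in O$ implies $\gamma o\in B(p_i,r)$, so $O$ is sparse.

Suppose next that the tuple is $(\xi_i)$ and that $\sum a_ib_{\xi_i}$ tends to $+\infty$. Choose $r$ so that this function is positive on the sphere of radius $r$ about $o$. The same holds for $\sum a_ib_{q_i}$ when $(q_i)$ lies in a small neighborhood $O$ of $(\xi_i)$. This function is convex and vanishes at $o$. So for $(q_i)\in O\cap X^{n+1}$, every minimum point of $\sum a_id(q_i,\cdot)$ lies in $B(o,r)$. Given $\bp$, fix a minimum point $m$ of $\sum a_id(p_i,\cdot)$. If $\gamma^{-1}\bp\in O$, then $\gamma^{-1}m\in B(o,r)$, that is, $\gamma o\in B(m,r)$.
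\end{proof}

\section{Gates and a visual pseudometric}\label{sec:gates}

Fix a compact set $G\subset\del X\times\del X$ of pairs at Tits distance greater than $\pi$. By (T2) and compactness there are $\delta,D>0$ such that, for $p,q\in X$ and $(\xi,\eta)\in G$,
\begin{equation}\label{eq:bottleneck}
\bd(p,\xi)<3\delta\ \text{ and }\ \bd(q,\eta)<3\delta\quad\Longrightarrow\quad d(o,[p,q])\leq D.
\end{equation}
Let $O_G\subset\bX^3$ be the open set of triples $(p,q,q')$ such that $\bd(p,\xi)$, $\bd(q,\eta)$ and $\bd(q',\eta)$ are all less than $\delta$ for some $(\xi,\eta)\in G$. This section proves the following.

\begin{proposition}\label{prop:metric}
For every $\theta\in(0,\delta)$ there are a pseudometric $\rho\leq1$ on $X$ and a constant $C$ with these properties.
\begin{enumerate}
\item If $\rho(p,q)<1/4$, then $\bd(p,q)<2\theta$.
\item For all $p,q,q'\in X$,
\[
\sum_{\gamma\,:\,\gamma^{-1}(p,q,q')\in O_G}\rho(\gamma^{-1}q,\gamma^{-1}q')\leq C.
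\]
\end{enumerate}
\end{proposition}

\subsection{Gates, chains and shadows}
For $y=\gamma o$ put $\bd_y(p,q)=\bd(\gamma^{-1}p,\gamma^{-1}q)$. For $k\in\{1,2,3\}$, call $y$ a \emph{$k$-gate from $p$ to $q$} if $\bd_y(p,\xi)<k\delta$ and $\bd_y(q,\eta)<k\delta$ for some $(\xi,\eta)\in\gamma G$. This notion is $\Gamma$-equivariant. By \eqref{eq:bottleneck}, a gate from $p$ to $q$ lies within $D$ of $[p,q]$.

\begin{lemma}\label{lem:R}
There is $R\geq12D$ with the following property. If $y\in\Gamma o$ and $w\in X$ lie within $6D$ of a segment $[x,p]$, and $d(x,w)\geq d(x,y)+R$, then $\bd_y(w,p)<\theta$.
\end{lemma}

\begin{proof}
We may assume $y=o$. Let $y'$ and $w'$ be the points of $[x,p]$ nearest to $y$ and $w$. Since $R\geq12D$, we have $w'\in[y',p]$, and so $d(w,[o,p])\leq12D$. Also $d(o,w)\geq R$. By the definition of the cone topology and compactness of $\bX$, these two inequalities give $\bd(w,p)<\theta$ when $R$ is large.
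\end{proof}

A \emph{chain of length $j\geq1$} is a sequence $y_1,\dots,y_j$ in $\Gamma o$ such that, with $y_0=o$,
\begin{itemize}
\item $d(o,y_i)\geq d(o,y_{i-1})+R$ for $1\leq i\leq j$;
\item $y_i$ is a $2$-gate from $o$ to $y_{i+1}$ for $1\leq i<j$.
\end{itemize}
The \emph{shadow} $S(y)$ of $y\in\Gamma o$ is the set of $p\in X$ such that $y$ is a $3$-gate from $o$ to $p$.

\begin{lemma}\label{lem:shadow}
Let $y^-$ and $y$ be the last two points of a chain of length at least two. If $y'\in\Gamma o$ satisfies $d(o,y')\geq d(o,y)$ and $S(y')\cap S(y)\neq\emptyset$, then $S(y')\subset S(y^-)$.
\end{lemma}

\begin{proof}
Take $q\in S(y)\cap S(y')$, and points $z,z'\in[o,q]$ within $D$ of $y,y'$ respectively. Then $d(o,z)\leq d(o,z')+2D$. So $y$ is within $3D$ of $[o,z']$, and hence within $4D$ of $[o,y']$.

Let $p\in S(y')$. Then $[o,y']$ lies in the $D$-neighborhood of $[o,p]$, so $d(y,[o,p])\leq5D$. Since $d(y^-,[o,y])\leq D$, we get $d(y^-,[o,p])\leq6D$. Lemma \ref{lem:R} now gives $\bd_{y^-}(y,p)<\delta$. As $y^-$ is a $2$-gate from $o$ to $y$, it is a $3$-gate from $o$ to $p$.
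\end{proof}

\subsection{Proof of Proposition \ref{prop:metric}}
Put $U_0=X\times X$. For $j\geq1$, let $U_j$ consist of the diagonal and of the pairs of points which lie in the shadow of the last point of a common chain of length $j$. These relations are symmetric. We claim that
\begin{equation}\label{eq:nested}
U_{j+1}\subset U_j\qquad\text{and}\qquad U_{j+1}\circ U_{j+1}\subset U_j.
\end{equation}
Assume $j\geq1$. The first inclusion is Lemma \ref{lem:shadow} with $y'=y$. For the second, let $p,q\in S(y)$ and $q,r\in S(y')$, where $y$ and $y'$ end chains of length $j+1$. By symmetry assume $d(o,y)\leq d(o,y')$. By Lemma \ref{lem:shadow}, both $S(y)$ and $S(y')$ lie in the shadow of the predecessor of $y$. So $(p,r)\in U_j$.

We use the metrization lemma \cite[Chapter 6, Lemma 12]{Kelley}. It states that if $V_0=X\times X,V_1,V_2,\dots$ are symmetric relations containing the diagonal, and $V_{j+1}\circ V_{j+1}\circ V_{j+1}\subset V_j$, then some pseudometric $\rho$ satisfies $V_j\subset\{\rho<2^{-j}\}\subset V_{j-1}$ for all $j\geq1$. By \eqref{eq:nested} it applies to $V_j=U_{2j}$. Replacing $\rho$ by $\min\{\rho,1\}$, we obtain
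\begin{equation}\label{eq:rho}
\{\rho<1/4\}\subset U_1,\qquad \rho\leq2^{1-j/2}\ \text{ on }U_j.
\end{equation}
If $p\in S(y_1)$ and $d(o,y_1)\geq R$, then $\bd(y_1,p)<\theta$ by Lemma \ref{lem:R} with $x=y=o$. This proves (1).

For (2), consider the points $y=\gamma o$ which occur in the sum. They lie within $D$ of $[p,q]$. Let $t(y)$ be the distance from $p$ to the point of $[p,q]$ nearest to $y$, and list these points as $x_0,x_1,\dots$ with $t$ nonincreasing. There is $N$, independent of $p,q,q'$, such that at most $N$ of them have $t$ in any given interval of length $R+4D$. Hence
\begin{equation}\label{eq:gap}
t(x_{l-N})-t(x_l)>R+4D\qquad(l\geq N).
\end{equation}
Fix $l\geq N$. Put $x=x_l=\gamma o$, $j=\lfloor l/N\rfloor$, and $y_i=x_{l-iN}$ for $0\leq i\leq j$. The distance $d(x,y_i)$ differs from $t(y_i)-t(x)$ by at most $2D$. So \eqref{eq:gap} gives $d(x,y_i)\geq d(x,y_{i-1})+R$ for $1\leq i\leq j$. Similarly $d(q,x)\geq d(q,y_i)+R$ for $1\leq i\leq j$, and $d(p,y_{i+1})\geq d(p,y_i)+R$ for $i<j$. Applying Lemma \ref{lem:R} to $[q,p]$ and to $[p,q]$, we find
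\[
\bd_{y_i}(x,p)<\delta\quad(1\leq i\leq j),\qquad \bd_{y_i}(y_{i+1},q)<\delta\quad(1\leq i<j).
\]
Each $y_i$ is a $1$-gate from $p$ to $q$ and from $p$ to $q'$. Therefore $y_i$ is a $2$-gate from $x$ to $y_{i+1}$ for $1\leq i<j$, and $y_j$ is a $2$-gate from $x$ to both $q$ and $q'$. Thus $\gamma^{-1}y_1,\dots,\gamma^{-1}y_j$ is a chain, and $(\gamma^{-1}q,\gamma^{-1}q')\in U_j$. By \eqref{eq:rho}, the sum in (2) is at most $C=\sum_{l\geq0}2^{1-\lfloor l/N\rfloor/2}<\infty$. \qed

\section{A bounded volume cocycle}\label{sec:cocycle}

We now prove Theorem \ref{thm:main}. Extend $\phi$ continuously to $\Phi:\bX\to\RR^n$, and give $\RR^n$ the maximum norm.

\subsection{Choice of constants}
Let $G$ be the set of pairs $(\xi,\eta)$ in $\del X$ such that the segment from $\phi(\xi)$ to $\phi(\eta)$ contains $0$. It is compact and symmetric. Its pairs are wide by hypothesis, so they are at Tits distance greater than $\pi$ by Lemma \ref{lem:wide}. Take $\delta$ and $O_G$ as in Section \ref{sec:gates}. Let $O_2\subset\bX^{n+1}$ be the open set of tuples with $(p_a,p_b,p_c)\in O_G$ for some distinct indices $a,b,c$.

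Consider the compact set $\mathcal B$ of tuples $\bp\in\bX^{n+1}$ with $0\in\conv\Phi(\bp)$. Suppose that a tuple in $\mathcal B$ has no sparse neighborhood. By Lemma \ref{lem:sparse}, its entries lie in $\del X$ and form a set which is not stable. That set is wide by hypothesis, so by Lemma \ref{lem:wide} it has exactly two points. These form a pair in $G$. Since $n+1\geq3$, one of them occurs twice, and the tuple lies in $O_2$.

A finite union of sparse sets is sparse. Hence $\mathcal B\subset O_1\cup O_2$ for some sparse $O_1$. By compactness there is $\epsilon>0$ such that $|\phi|>3\epsilon$ on $\del X$ and
\begin{equation}\label{eq:cover}
\operatorname{dist}(0,\conv\Phi(\bp))\leq2\epsilon\quad\Longrightarrow\quad\bp\in O_1\cup O_2.
\end{equation}
Choose $\theta\in(0,\delta)$ so that $\bd(p,q)<2\theta$ implies $|\Phi(p)-\Phi(q)|\leq\epsilon$. Let $\rho$ be given by Proposition \ref{prop:metric}, and put $K=8\max|\Phi|$. By part (1) of that proposition,
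\[
|\Phi(p)-\Phi(q)|\leq\epsilon+K\rho(p,q)\qquad(p,q\in X).
\]
Define $Y:X\to\RR^n$ coordinatewise by McShane's formula $Y^i(p)=\inf_{q\in X}\bigl(\Phi^i(q)+K\rho(p,q)\bigr)$. Then
\begin{equation}\label{eq:Y}
|Y(p)-\Phi(p)|\leq\epsilon,\qquad |Y(p)-Y(q)|\leq K\rho(p,q).
\end{equation}

\subsection{The cocycle and its norm}
Let $\tau$ be a smooth $n$-form on $\RR^n$ with integral $1$, supported in the interior of $Q=\{|w|\leq\epsilon\}$. Let $e(p_0,\dots,p_n)$ be the integral of $\tau$ over the oriented affine simplex with vertices $Y(p_0),\dots,Y(p_n)$. By Stokes' theorem, $e$ is a cocycle on $X^{n+1}$. The map $Y$ is bounded, so the volume of this simplex is at most a constant times the length of any one edge. By \eqref{eq:Y} there is $C_1$ such that
\begin{equation}\label{eq:e}
|e(p_0,\dots,p_n)|\leq C_1\,\rho(p_b,p_c)\leq C_1\qquad\text{for all }b\neq c.
\end{equation}
Define
\[
\beta(\bp)=\sum_{\gamma\in\Gamma}e(\gamma^{-1}\bp)\qquad(\bp\in X^{n+1}).
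\]
If $e(\gamma^{-1}\bp)\neq0$, then $\gamma^{-1}\bp\in O_1\cup O_2$ by \eqref{eq:cover} and \eqref{eq:Y}. The terms from $O_1$ are bounded in number, and each has absolute value at most $C_1$. By \eqref{eq:e} and Proposition \ref{prop:metric}(2), the absolute values of the terms from $O_2$ add up to at most $(n+1)^3C_1C$. So $\beta$ is a bounded $\Gamma$-invariant cocycle. Evaluating it on the vertices of lifted simplices gives a bounded singular cocycle on $M$, which we also call $\beta$.

\subsection{Evaluation on the fundamental class}
Let $z$ be a real fundamental cycle of $M$, and let $\tilde z$ be the sum of all lifts of its terms. This is a locally finite fundamental cycle of $X$. For a singular simplex $\sigma$ in $X$, let $A\sigma$ be the affine simplex spanned by the images of its vertices under $Y$. By the definition of $\beta$,
\[
\langle\beta,z\rangle=\int_{A\tilde z}\tau.
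\]
The chain maps $A$ and $\Phi_\#$ are chain homotopic, through the straight line homotopies between $A\sigma$ and $\Phi\circ\sigma$. The simplices of $\tilde z$ have bounded diameter in $X$, so their $\bd$-diameters tend to zero at infinity. Since $|\phi|>3\epsilon$ and $|Y-\Phi|\leq\epsilon$, these homotopies avoid $Q$ for all but finitely many simplices of $\tilde z$. Therefore $A\tilde z$ and $\Phi_\#\tilde z$ define the same class in $H_n(\RR^n,\RR^n\setminus Q;\RR)$. This class is $\deg\phi$ times the generator, so $\langle\beta,z\rangle=\deg\phi$. Taking the infimum over $z$ gives
\[
\|M\|\geq|\deg\phi|/\|\beta\|_\infty>0.
\]
This proves Theorem \ref{thm:main}. \qed

\section{Proof of the remaining results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:wall}}
Take $o\in F$. Since $F$ is convex and is the frontier of $X^+$, the closed set $X\setminus X^+$ is convex. Let $h$ be the distance to it. Then $h$ is convex and $1$-Lipschitz, and it equals $d(\cdot,F)$ on $X^+$. The subgroup $H\subset\Gamma$ which preserves $X^+$ preserves $h$ and acts cocompactly on $F$. Put $\Omega=\{s_h>0\}$, an open subset of $\del X$. For $\xi\notin\Omega$, the function $h$ vanishes along $c_\xi$.

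\smallskip
\textbf{Step 1: $\Omega$ is at infinite Tits distance from its complement.}
We claim that for some $w,T\geq1$, no segment of length $T$ lies in $\{w\leq h\leq w+1\}$. Suppose otherwise. For each $w$, translate longer and longer such segments by $H$ and pass to a limit. This gives a line on which $h$ is bounded, hence constant, with value at least $w$. By the Sandwich Lemma \cite[II.2.12]{BH}, the line and its projection to $F$ bound a flat strip. On this strip, $h$ is the distance to the edge which lies in $F$. Translating by $H$ again and letting $w\to\infty$, we obtain a flat half-plane with boundary in $F$ and interior in $X^+$. This contradicts the hypothesis and proves the claim.

For $\xi\in\Omega$, let $y(\xi)$ be the point of $c_\xi$ where $h=w+1$. Along $c_\xi$ the convex function $h$ rises from $w$ to $w+1$ in time less than $T$. So it grows at rate at least $1/T$ beyond $y(\xi)$, and $s_h$ takes no value in $(0,1/T)$. By (T1), $s_h$ is continuous for the Tits metric. Hence no Tits path joins $\Omega$ to its complement.

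\smallskip
\textbf{Step 2: if $\xi_j,\xi_j'\in\Omega$, $d_T(\xi_j,\xi_j')\leq\pi$ and $\xi_j\to\zeta\notin\Omega$, then $\zeta\in\del F$ and $\xi_j'\to\zeta$.}
Put $y_j=y(\xi_j)$. Since $h$ vanishes along $c_\zeta$, we have $d(o,y_j)\to\infty$, and so $y_j\to\zeta$. As $d(y_j,F)=w+1$, it follows that $\zeta\in\del F$.

Choose $g_j\in H$ so that $g_jy_j$ stays bounded. It suffices to prove the convergence of $\xi_j'$ along subsequences for which $g_j\xi_j\to\xi$, $g_j\xi_j'\to\xi'$ and $g_jo\to\omega\in\del F$. On the ray from $g_jy_j$ to $g_j\xi_j$, the function $h$ grows at rate at least $1/T$. Hence $\xi\in\Omega$. By (T1) we have $d_T(\xi,\xi')\leq\pi$. Step 1 then gives $\xi'\in\Omega$ and $d_T(\omega,\xi')=\infty$. By (T2), the rays from $g_jo$ to $g_j\xi_j'$ pass within a bounded distance of $o$. So $c_{\xi_j'}$ passes within a bounded distance of $y_j$, and $\xi_j'\to\zeta$.

\smallskip
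\textbf{Step 3: the map $\phi$.}
By local flatness, there is a chart $\kappa=(\kappa',\kappa_n)$ with values in $\RR^{n-1}\times\RR$, defined near a closed ball of radius $r_0$ about $o$, such that $\kappa(o)=0$, $\kappa_n=0$ exactly on $F$, and $\kappa_n>0$ exactly on $X^+$. Put
\[
\psi(\xi)=(\psi'(\xi),\psi_n(\xi))=\kappa(c_\xi(r_0)).
\]
Composing $\kappa$ with the radial retraction of $\bX$ onto the ball extends $\psi$. The only zero of this extension is $o$, where it is a local homeomorphism. So $\deg\psi=\pm1$. Note that $\psi'\neq0$ on $\del F$.

By Step 1, a narrow set lies either in $\Omega$ or in its complement. We claim that some compact set $P\subset\Omega$ contains every narrow set $\Xi\subset\Omega$ with $0\in\conv\psi'(\Xi)$. Otherwise there are such sets $\Xi_j$, and points $\xi_j\in\Xi_j$ converging to some $\zeta\notin\Omega$. By Step 2, $\zeta\in\del F$ and the whole of $\Xi_j$ converges to $\zeta$. This contradicts $\psi'(\zeta)\neq0$.

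By compactness, and since $h$ is nondecreasing along each $c_\xi$, there is $r$ with $h(c_\xi(r))>1$ for all $\xi\in P$. Define
\[
\phi(\xi)=\bigl(\psi'(\xi),\,h(c_\xi(r))-1\bigr).
\]
Let $\Xi$ be narrow with $0\in\conv\psi'(\Xi)$. Either $\Xi$ misses $\Omega$ and the last coordinate of $\phi$ is $-1$ on $\Xi$, or $\Xi\subset P$ and that coordinate is positive on $\Xi$. Hence $0\notin\conv\phi(\Xi)$ for every narrow $\Xi$. Single points are narrow, so $\phi$ has no zero.

Finally, suppose that $\psi'(\xi)=0$, so that $c_\xi(r_0)\notin F$. By convexity of $F$, the ray does not return to $F$. Thus $\psi_n(\xi)>0$ if $\xi\in\Omega$, in which case $\xi\in P$, and $\psi_n(\xi)<0$ otherwise. In both cases $\psi_n(\xi)$ has the same sign as the last coordinate of $\phi(\xi)$. So the linear homotopy from $\psi$ to $\phi$ avoids $0$, and $\deg\phi=\pm1$. Theorem \ref{thm:main} applies. \qed

\subsection{Proof of Theorem \ref{thm:quadrant}}
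Let $o$ lie in no flat quadrant, and put $\phi(\xi)=\dot c_\xi(0)\in T_oX\cong\RR^n$. This is a homeomorphism onto the unit sphere, so it has degree $\pm1$. Suppose that $\sum a_i\phi(\xi_i)=0$ with all $a_i>0$. By Theorem \ref{thm:main}, it suffices to show that $\{\xi_i\}$ is wide. No line through $o$ bounds a flat half-plane. So by (T2) we are done if two of the vectors $\phi(\xi_i)$ are opposite. Assume that no two are.

The convex function $f=\sum a_ib_{\xi_i}$ has zero gradient at $o$. So $o$ is a minimum point and $s_f\geq0$. Put $Z=\{s_f=0\}$. If $\zeta\in Z$, then $c_\zeta$ consists of minimum points. For any minimum point $x$ and any $\zeta\in Z$, \eqref{eq:slope} and (T3) give
\[
0=-\sum a_i\cos\angle(\xi_i,\zeta)\geq-\sum a_i\cos\angle_x(\xi_i,\zeta)=0,
\]
where the last equality holds because $\nabla f(x)=0$. Therefore
\begin{equation}\label{eq:angles}
\angle_x(\xi_i,\zeta)=\angle(\xi_i,\zeta)\quad\text{for all }i.
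\end{equation}
Take $x=o$. One of these angles is at least $\pi/2$. If it were less than $\pi$, then (T3) would give a flat quadrant at $o$. So each $\zeta\in Z$ satisfies $\phi(\zeta)=-\phi(\xi_i)$ for some $i$. In particular $Z$ is finite.

Suppose that $\zeta$ and $\zeta'$ are distinct points of $Z$, with $\phi(\zeta)=-\phi(\xi_i)$. At $x=c_\zeta(t)$ the directions to $\xi_i$ and $\zeta$ are opposite. By \eqref{eq:angles}, the angle $\angle_x(\zeta,\zeta')=\pi-\angle(\xi_i,\zeta')$ does not depend on $t$. So $\angle_o(\zeta,\zeta')=\angle(\zeta,\zeta')$ by (T3). This angle is less than $\pi$, because no two of the vectors $\phi(\xi_j)$ are opposite. Hence $c_\zeta$ and $c_{\zeta'}$ bound a flat sector. By convexity the sector consists of minimum points of $f$, so $Z$ is infinite. This is a contradiction.

Thus $Z$ is empty, or it is a single point $\zeta$ with $s_{b_{\xi_i}}(\zeta)=1$ for some $i$. By Lemma \ref{lem:perturb}, the set $\{\xi_i\}$ is stable. \qed

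\subsection{Proof of Corollary \ref{cor:analytic}}
(1) By Theorem \ref{thm:quadrant}, every $x\in X$ is the corner of a flat quadrant. On the plane in $T_xX$ tangent to this quadrant, the analytic identity $d(\exp_xv,\exp_xv')^2=|v-v'|^2$ holds on an open set of pairs. So it holds for all pairs, and $x$ lies in a flat plane.

(2) We use the following facts about closed manifolds of rank one \cite{Ballmann82}, \cite[Chapter III]{Ballmann}. There is a closed geodesic of rank one, that is, with no nonzero perpendicular parallel Jacobi field. The endpoints of its lifts are dense in $\del X$, and each of them is at Tits distance greater than $\pi$ from every other boundary point.

Let $\xi\notin\del F$ be an endpoint of such a lift $\alpha$. By \eqref{eq:slope}, $b_\xi$ has slope $1$ on $\del F$, so it attains a minimum on $F$. The ray to $\xi$ from a minimum point is normal to $F$. Translates of this ray by the stabilizer of $\alpha$ subconverge to a line parallel to $\alpha$, which must be $\alpha$ itself. Parallel Jacobi fields pass to the limit, so this normal geodesic has rank one.

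For $x\in F$, let $J_t(x)$ be the Jacobi operator at time $t$ along the normal geodesic at $x$, carried to $T_xF$ by parallel transport. The function $\det\int_0^1J_t(x)^2\,dt$ is analytic on $F$. By analyticity in $t$, it is nonzero exactly where the normal geodesic has rank one. So these points are dense in $F$. The union of the flat planes contained in $F$ is a proper closed subset of $F$. We may therefore choose $x\in F$ outside this union with a normal geodesic of rank one.

Suppose that $x$ lies in a flat plane. The plane is not contained in $F$, so it meets $F$ in a line $\ell$ through $x$. The union of the lines parallel to $\ell$ is a convex product $E=\RR\times E'$, and by analyticity it is a complete totally geodesic submanifold. It contains a line which is not in $F$, and also the projection of that line to $F$. Hence the unit normal $\nu$ of $F$ is tangent to $E$ at some point of the convex set $E\cap F$. Both $\nu$ and $TE$ are parallel along $E\cap F$, so $\nu(x)\in T_xE$. Then the normal geodesic at $x$ spans a flat plane with $\ell$, although it has rank one. So $x$ lies in no flat plane, and (1) gives $\|M\|>0$. \qed

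\subsection{Proof of Corollary \ref{cor:davis}}
The argument is a special case of the description of Morse special subgroups of right-angled Coxeter groups \cite{Genevois}. We include it for completeness.

Identify the vertices of $X$ with the right-angled Coxeter group $W$ of $L$. Edges and hyperplanes are labelled by vertices of $L$, and two distinct hyperplanes can meet only if their labels are adjacent. Let $v$ lie in no square, and let $F$ be the hyperplane dual to the edge $[1,v]$. Its carrier $N$ is the convex subcomplex with vertex set $W_{\st(v)}$, and it is the product of $F$ with an interval. Since $L$ is PL, $F$ is a convex locally flat hypersurface, and its stabilizer in $\Gamma$ is cocompact. By Theorem \ref{thm:wall}, it suffices to exclude a flat half-plane $\Pi$ whose boundary $\ell$ lies in $F$ and whose interior misses $F$.

Take a ray in such a $\Pi$ orthogonal to $\ell$. The distance to $F$ is convex and unbounded along it. So it leaves $N$ and enters the interior of a cube $\sigma\not\subset N$ from the face $\sigma\cap N$. Choose an edge of $\sigma$ which starts in this face and does not lie in it. Translating by $W_{\st(v)}$, we may assume that this edge is $[1,v']$. Then $v'\notin\st(v)$, so the dual hyperplane $F'$ is disjoint from $F$. The ray enters the open carrier of $F'$ with nonzero speed in the interval factor, and hence it crosses $F'$.

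The closed side of $F'$ which contains $F$ meets $\Pi$ in a proper closed convex subset containing $\ell$. This subset is a strip, and its other edge lies in $F'$. So $F$ and $F'$ contain parallel lines. It follows that some element of $W$ equals $g^{-1}g'$ for infinitely many pairs $(g,g')\in W_{\st(v)}\times W_{\st(v')}$. Therefore the group
\[
W_{\st(v)}\cap W_{\st(v')}=W_{\st(v)\cap\st(v')}
\]
is infinite. So $v$ and $v'$ have two common neighbors $a,b$ which are not adjacent. Then $v,a,v',b$ is a square, a contradiction. \qed

\end{document}
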